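\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\PH}{PH}

\numberwithin{equation}{section}

\begin{document}

\title[Center fixing maps are discretized Anosov flows]{Center fixing partially hyperbolic diffeomorphisms are discretized Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martinchich's theorem that a dynamically coherent partially hyperbolic diffeomorphism fixing each leaf of a transitive one-dimensional center foliation is a discretized Anosov flow. The proof uses neither transitivity nor dynamical coherence, so both hypotheses can be dropped.
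\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold. A $C^1$ diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} when $TM$ is the direct sum of continuous $Df$-invariant bundles $E^s$, $E^c$ and $E^u$, with $E^s$ and $E^u$ non-trivial, and for some $\ell\geq 1$ the inequalities
$$\|Df^\ell v^s\|<\tfrac12,\qquad \|Df^{-\ell}v^u\|<\tfrac12,\qquad \|Df^\ell v^s\|<\|Df^\ell v^c\|<\|Df^\ell v^u\|$$
hold for all unit vectors $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ based at a common point. We write $f\in\PH_{c=1}(M)$ if in addition $\dim E^c=1$.

\begin{definition}\label{defDAF}
We say that $f\in \PH_{c=1}(M)$ is a \emph{discretized Anosov flow} if $f(x)=X_{\tau(x)}(x)$ for all $x\in M$, where $\tau:M\to\R$ is continuous and $X_t$ is a continuous flow whose velocity $\frac{\partial X_t}{\partial t}|_{t=0}$ is a continuous, nowhere vanishing vector field.
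\end{definition}

A \emph{center foliation} is a continuous foliation $\W^c$ with $C^1$ leaves tangent to $E^c$. The map $f$ is \emph{center fixing} if it sends each leaf of some center foliation onto itself. It is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to $f$-invariant foliations $\W^{cs}$ and $\W^{cu}$.

Martinchich showed in \cite{Mar1} that discretized Anosov flows are center fixing and dynamically coherent. In \cite[Theorem 1.2]{Mar2} he proved the converse, assuming that the fixed foliation is $\W^{cs}\cap\W^{cu}$ and has a dense leaf. The purpose of this note is to give a simpler proof of that theorem. The two assumptions play no role in it, and we obtain:

\begin{thm}\label{thmmain}
Let $f\in\PH_{c=1}(M)$ and let $\W^c$ be a center foliation such that $f(W)=W$ for all $W\in\W^c$. Then $f$ is a discretized Anosov flow, for a flow whose orbits are the leaves of $\W^c$.
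\end{thm}

Together with \cite{Mar1} this gives:

\begin{cor}
A map in $\PH_{c=1}(M)$ is center fixing if and only if it is a discretized Anosov flow. In particular, center fixing maps are dynamically coherent.
\end{cor}

Theorem \ref{thmmain} answers \cite[Question 1.4]{Mar2}, which had been raised in \cite{Mar1} and is related to a question of Gogolev \cite[Question 1.3]{Gog}. In dimension 3, the transitive case was settled in \cite[Theorem D]{Mar1} using \cite{BW}, and the case where a lift of $f$ fixes the center leaves in the universal cover was treated in \cite{BFFP}.

As in \cite{Mar2}, the problem is to bound the distance $\rho(x)$ from $x$ to $f(x)$ along the center leaf. The argument there excludes self-accumulation of center leaves by a closing argument, deduces that the center flow is expansive, and builds stable and unstable sets of uniform size along a dense leaf. It then treats the neighborhoods of compact leaves separately. We replace all of this by two steps.
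\begin{enumerate}
\item Only countably many center leaves can run parallel to a given one. Otherwise, by pigeonhole, $f$ would shift two of them by nearly the same amount. It would then preserve the thin strip between them, which hyperbolicity forbids.
\item If $\rho$ is unbounded, Baire's theorem yields arbitrarily long bands of parallel center segments, all of the same width. Their limit contradicts (1).
\end{enumerate}

Several ingredients come from earlier work. The function $\rho$, its semicontinuity, and the countability of the leaves that are compact or contain a fixed point all appear in \cite{Mar2}; we reprove what we need. Step (1) is a weak substitute for the expansivity in \cite[Proposition 4.6]{Mar2}, in the spirit of the continuum-wise expansivity of \cite{Kat}. Taking a limit at the widest point of a band is a classical device for expansive systems \cite{Man}, also used in \cite[Proposition 4.10]{Mar2}. Applying Baire's theorem to the set where a semicontinuous function is badly behaved goes back to Montgomery \cite{Mon} and Epstein \cite{Eps}. A Baire argument due to Lessa handles minimal foliations in \cite[Section 6]{Mar2}.

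Section \ref{secprelim} collects local facts. Steps (1) and (2) occupy Sections \ref{seccount} and \ref{secbound}, and Section \ref{secflow} constructs $X_t$ and $\tau$.

\section{Center displacement and shadows of center paths}\label{secprelim}

For the rest of the text $f$ and $\W^c$ are as in Theorem \ref{thmmain}. Let $\W^s$ and $\W^u$ be the invariant foliations tangent to $E^s$ and $E^u$ (see \cite{HPS}).

\begin{notation}
For $*\in\{s,c,u\}$ we write $d_*$ for the distance inside the leaves of $\W^*$ and $\W^*_R(x)$ for the closed $d_*$-ball of radius $R$ about $x$. We put $\W^*_R(A)=\bigcup_{x\in A}\W^*_R(x)$. We fix $\kappa>1$ bounding $\|Df\|$ and $\|Df^{-1}\|$. A center leaf is either a \emph{circle} or a \emph{line}, and $\Lambda$ denotes the union of the lines.

For $v\in E^c(x)$ let $t\mapsto\exp^c(tv)$ be the constant speed path in $\W^c(x)$ with initial velocity $v$. The map $\exp^c:E^c\to M$ is continuous, and its definition requires no orientation.
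\end{notation}

\begin{definition}[Center displacement]
For $x\in M$ let
$$\rho(x)=d_c(x,f(x))\qquad\text{and}\qquad \Gamma_x=\{v\in E^c(x):\exp^c(v)=f(x)\}.$$
The set $\Gamma_x$ is non-empty and discrete, and $\rho(x)$ is the least norm of its elements. If $x\in\Lambda$ then $\Gamma_x$ consists of a single vector, which we call $\sigma(x)$.
\end{definition}

\begin{lemma}\label{lemrho}
The sets $\{\rho\leq N\}$ are closed. If $\rho$ is bounded near a point $x\in\Lambda$, then $\sigma:\Lambda\to E^c$ is continuous at $x$.
\end{lemma}
\begin{proof}
The set $\Gamma=\bigcup_x\Gamma_x$ is closed in $E^c$, so $\{v\in\Gamma:\|v\|\leq N\}$ is compact. Its projection to $M$ is $\{\rho\leq N\}$. For the second claim, let $x_n\to x$ in $\Lambda$. The vectors $\sigma(x_n)$ are bounded and can only accumulate on $\Gamma_x=\{\sigma(x)\}$.
\end{proof}

We next recall the local product structure. It rests on the following standard fact, the only result we quote besides the existence of $\W^s$ and $\W^u$. There is $r_0>0$ such that, for every arc tangent to $E^c$ of length less than $r_0$, the unstable discs of radius $r_0$ centered on the arc form a $C^1$ submanifold tangent to $E^c\oplus E^u$. The analogous statement holds for stable discs. See \cite[Theorem 6.1]{HPS}, or \cite[Lemma 2.1]{Mar1} for this formulation. In the setting of \cite{Mar2} these submanifolds are just pieces of leaves of $\W^{cu}$ and $\W^{cs}$.

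\begin{lemma}\label{lemLPS}
For every small $r>0$ there is $K\geq 4$ with the following property. Given $x,y\in M$, there is at most one pair $(z,w)$ such that
$$z\in\W^s_r(x)\qquad\text{and}\qquad w\in\W^u_r(z)\cap\W^c_r(y).$$
The pair exists if $d(x,y)\leq r/K$. Whenever it exists, $d_s(x,z)$, $d_u(z,w)$ and $d_c(w,y)$ are at most $Kd(x,y)$. The same holds with $s$ and $u$ exchanged.
\end{lemma}
\begin{proof}
For small $r$ everything takes place in a chart where the three bundles are almost constant. By the fact above, $\W^u_r(\W^c_r(y))$ is a neighborhood of $y$, of size comparable to $r$, in a $C^1$ graph tangent to $E^c\oplus E^u$. So it meets $\W^s_r(x)$ in at most one point $z$, and in exactly one if $d(x,y)/r$ is small. The point $w$ is unique because $E^u$ and $E^c$ are transverse. The vectors $z-x$, $w-z$ and $y-w$ lie in narrow cones around complementary subspaces and add up to $y-x$, which gives the bound.
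\end{proof}

Fix such $r$ and $K$, with $r$ so small that the endpoints of any center arc of length $l\leq r$ are at distance at least $l/2$. Put $\delta=r/K$ and
$$T(x)=\W^u_r(\W^s_r(x)).$$
The sets $T(x)$ will serve as transversals to $\W^c$. For $d(x,y)\leq\delta$, let $\pi(x,y)$ be the unique point of $T(x)\cap\W^c_r(y)$. The map $\pi$ has a closed graph, so it is continuous. It satisfies
\begin{equation}\label{eqpi}
d_c(y,\pi(x,y))\leq Kd(x,y)\qquad\text{and}\qquad d(x,\pi(x,y))\leq 2Kd(x,y).
\end{equation}

\begin{lemma}\label{lemT}
Let $y\in T(x)$.
\begin{enumerate}[(a)]
\item If $y'\in T(x)$ and $d_c(y,y')\leq r$, then $y'=y$. Likewise, if $y\in T(x')$ and $d_c(x,x')\leq r$, then $x'=x$.
\item If $d(x,y)\leq\delta/\kappa$, then $f(y)\in T(f(x))$ and $f^{-1}(y)\in T(f^{-1}(x))$.
\item If $d(f^n(x),f^n(y))\leq\delta/\kappa$ for all $n\in\Z$, then $y=x$.
\end{enumerate}
\end{lemma}
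\begin{proof}
Item (a) is the uniqueness in Lemma \ref{lemLPS}, in its two versions. Let $z\in\W^s_r(x)\cap\W^u_r(y)$. In (b) the distances $d_s(x,z)$ and $d_u(z,y)$ are at most $r/\kappa$, so they are at most $r$ after applying $f^{\pm1}$. In (c) this can be repeated, so $d_s(f^n(x),f^n(z))\leq r$ and $d_u(f^n(z),f^n(y))\leq r$ for all $n\in\Z$. Letting $n\to-\infty$ gives $x=z$, and letting $n\to+\infty$ gives $z=y$.
\end{proof}

\begin{definition}[Shadows]
A \emph{center path} is a continuous map from an interval $I\subset \R$ into a leaf of $\W^c$. It has \emph{unit speed} if it is of the form $t\mapsto\exp^c(tv)$ with $\|v\|=1$. A \emph{shadow} of a center path $\gamma:I\to M$ is a center path $\beta:I\to M$ with $\beta(t)\in T(\gamma(t))$ for all $t$. Its \emph{width} is $\sup_t d(\gamma(t),\beta(t))$.
\end{definition}

If two center paths $\gamma$ and $\beta$ satisfy $d(\gamma(t),\beta(t))\leq\eta\leq\delta$ for all $t$, we write $\pi(\gamma,\beta)$ for the path $t\mapsto\pi(\gamma(t),\beta(t))$. It is a shadow of $\gamma$, it lies in the leaf of $\beta$, and by \eqref{eqpi} its width is at most $2K\eta$.

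The next lemma lists the usual properties of holonomy in this language.

\begin{lemma}\label{lemshadow}
\leavevmode
\begin{enumerate}[(i)]
\item Two shadows of a center path that agree at one time are equal.
\end{enumerate}
Suppose now that $\gamma$ has unit speed and that $\beta$ is a shadow of $\gamma$ of width at most $\delta/2$.
\begin{enumerate}[(i),start=2]
\item If $|t-t'|\leq\delta/2$, then $\beta(t)=\pi(\gamma(t),\beta(t'))$.
\item The path $\beta$ moves monotonically along its leaf, and it covers a length of at least $(R-r)/4$ in any time interval of length $R$. In particular, if $I=\R$ then $\beta$ is a covering map onto its leaf.
\item Every sequence of such pairs $(\gamma,\beta)$, defined on a fixed compact interval or on intervals exhausting $\R$, has a subsequence converging locally uniformly to another such pair.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of times at which two shadows agree is closed, and it is open by Lemma \ref{lemT}(a). This proves (i). For fixed $t'$, both sides of the identity in (ii) are shadows of $\gamma$ and they agree at $t=t'$, so (ii) follows from (i).

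By the second half of Lemma \ref{lemT}(a), $\beta$ is locally injective, hence monotone. Moreover $d(\beta(t),\beta(t+r))\geq r/2-\delta\geq r/4$. This proves (iii).

Finally, (ii) and the uniform continuity of $\pi$ show that the paths $\beta$ are equicontinuous. A limit pair still satisfies the identity in (ii), so its second path is a shadow of the first. This proves (iv).
\end{proof}

\section{No uncountable families of parallel center leaves}\label{seccount}

In this section we carry out step (1) of the introduction and derive from it that most leaves are lines without fixed points. Put
$$\epsilon_0=\frac{\delta}{6K\kappa}.$$

\begin{prop}\label{propcount}
A unit speed center path $\gamma:\R\to M$ has at most countably many shadows of width at most $\epsilon_0$.
\end{prop}
\begin{proof}
Each of these shadows covers a whole leaf, and $f$ fixes that leaf. So to each one we can assign a time at which it passes through the $f$-image of its position at time $0$. It suffices to prove that distinct shadows are assigned times more than $\epsilon_0$ apart. Suppose then that $\beta_1$ and $\beta_2$ are two of these shadows, and that
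$$f(\beta_1(0))=\beta_1(t_1),\qquad f(\beta_2(0))=\beta_2(t_2),\qquad |t_1-t_2|\leq\epsilon_0.$$
We will show that $\beta_1=\beta_2$.

Let $\beta=\pi(\beta_1,\beta_2)$. By \eqref{eqpi}, this is a shadow of $\beta_1$ of width at most $4K\epsilon_0\leq\delta/\kappa$, and $d_c(\beta(t),\beta_2(t))\leq 2K\epsilon_0$ for all $t$. By Lemma \ref{lemshadow}(ii) and \eqref{eqpi} we also have $d_c(\beta_2(t_1),\beta_2(t_2))\leq 2K\epsilon_0$. Thus, in the list
$$f(\beta(0)),\qquad f(\beta_2(0))=\beta_2(t_2),\qquad \beta_2(t_1),\qquad \beta(t_1),$$
consecutive points are at center distance at most $2K\kappa\epsilon_0\leq r/3$. The last point lies in $T(\beta_1(t_1))$, and so does the first by Lemma \ref{lemT}(b). Lemma \ref{lemT}(a) gives
$$f(\beta(0))=\beta(t_1).$$

Since $\beta_1$ is the universal covering of its leaf, there is a homeomorphism $h:\R\to\R$ with $f\circ\beta_1=\beta_1\circ h$ and $h(0)=t_1$. Both $f\circ\beta$ and $\beta\circ h$ are shadows of the path $f\circ\beta_1$, and we have just seen that they agree at time $0$. Hence $f\circ\beta=\beta\circ h$. Therefore, for every $n\in\Z$,
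$$d\big(f^n(\beta_1(0)),f^n(\beta(0))\big)=d\big(\beta_1(h^n(0)),\beta(h^n(0))\big)\leq\delta/\kappa,$$
and Lemma \ref{lemT}(c) gives $\beta_1(0)=\beta(0)$. So $\beta_1(0)$ and $\beta_2(0)$ are points of $T(\gamma(0))$ at center distance at most $r$. They must coincide, and then $\beta_1=\beta_2$ by Lemma \ref{lemshadow}(i).
\end{proof}

\begin{lemma}\label{lemfix}
If $f(x)=x$, $d(x,y)\leq\epsilon_0$ and $\rho(y)\leq\epsilon_0$, then $y\in\W^c_r(x)$.
\end{lemma}
\begin{proof}
Let $w=\pi(x,y)$. Then $d(x,w)\leq\delta/\kappa$, so $f(w)\in T(x)$. Also $d_c(w,f(w))\leq K\epsilon_0+\rho(y)+\kappa K\epsilon_0\leq r$. Lemma \ref{lemT}(a) gives $f(w)=w$, and then Lemma \ref{lemT}(c) gives $w=x$.
\end{proof}

Call a center leaf \emph{exceptional} if it is a circle or contains a fixed point of $f$.

\begin{cor}\label{corexc}
There are at most countably many exceptional leaves.
\end{cor}
\begin{proof}
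By Lemma \ref{lemfix}, two fixed points at distance at most $\epsilon_0$ lie in the same leaf. So only finitely many leaves contain fixed points.

For each circle $C$ choose a vector $v_C$ tangent to $C$ whose norm is the length of $C$. The path $t\mapsto\exp^c(tv_C)$ has period $1$. If there were uncountably many circles, some $v_C$ would have uncountably many of the vectors $v_{C'}$ in each of its neighborhoods. By periodicity, uncountably many of the corresponding paths would stay $\epsilon_0/(2K)$-close to that of $C$ for all time. Rescaling time and applying $\pi$, we would get shadows of width at most $\epsilon_0$ of a unit speed parametrization of $C$, lying in uncountably many different leaves. This contradicts Proposition \ref{propcount}.
\end{proof}

\section{A uniform bound for $\rho$}\label{secbound}

We now carry out step (2). The following lemma produces the long bands. Its point is that their width $\epsilon$ does not depend on their length.

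\begin{lemma}\label{lemband}
Suppose that $\rho$ is unbounded. Then there is $\epsilon\in(0,\epsilon_0/\kappa]$ with the following property. For every $R>0$ there is a point $z$ in a non-exceptional leaf, with $\rho(z)>R$, such that the unit speed center path $\gamma$ from $z$ to $f(z)$ has a continuous family of shadows $(\beta_s)_{0\leq s\leq s_0}$ satisfying:
\begin{itemize}
\item each $\beta_s$ has width at most $\epsilon$ and ends at the $f$-image of its starting point;
\item $\beta_0=\gamma$, and the width of $\beta_{s_0}$ is exactly $\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B$ be the set of points that have no neighborhood on which $\rho$ is bounded. It is closed, and it is non-empty because $M$ is compact. The closed sets $\{\rho\leq N\}$, $N\in\mathbb{N}$, cover $B$. By Baire's theorem applied to $B$, there are $b\in B$, $N\in\mathbb{N}$ and $\epsilon\in(0,\epsilon_0/\kappa]$ such that $\rho\leq N$ at all points of $B$ within distance $2\epsilon$ of $b$. In other words:
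\begin{equation}\label{eqbaire}
\text{if $d(y,b)\leq 2\epsilon$ and $\rho(y)>N$, then $\rho$ is bounded near $y$.}
\end{equation}

We may assume $R>4N+r$. The set $V=\{x: d(x,b)<\epsilon,\ \rho(x)>R\}$ is open by Lemma \ref{lemrho} and non-empty because $b\in B$. Take $x\in V$. The discs $\W^u_r(z)$, for $z\in V\cap\W^s_r(x)$, are uncountably many pairwise disjoint subsets of $T(x)$. By Lemma \ref{lemT}(a), $T(x)$ meets each center leaf in a countable set. So by Corollary \ref{corexc} we can choose $z\in V$ such that $\W^u_r(z)$ meets no exceptional leaf. The boundary of this disc is at distance at least $\delta>\epsilon$ from $z$. Take a path $\alpha:[0,1]\to\W^u_r(z)$ with $\alpha(0)=z$ and $d(z,\alpha(1))>\epsilon$.

Let $\gamma$ be the unit speed center path from $z$ to $f(z)$. Let $A$ be the set of $s\in[0,1]$ such that $\gamma$ has a shadow $\beta_s$ of width at most $\epsilon$ going from $\alpha(s)$ to $f(\alpha(s))$. Then $0\in A$, with $\beta_0=\gamma$, and $1\notin A$. By items (i) and (iv) of Lemma \ref{lemshadow}, $A$ is closed and $\beta_s$ depends continuously on $s\in A$. Let $[0,s_0]$ be the connected component of $0$ in $A$, so that $s_0<1$. It remains to see that $\beta_{s_0}$ has width $\epsilon$.

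The point $y=\alpha(s_0)$ lies in a line, and $\beta_{s_0}$ runs monotonically from $y$ to $f(y)$. By Lemma \ref{lemshadow}(iii) we get $\rho(y)\geq(R-r)/4>N$. Since $d(y,b)\leq2\epsilon$, it follows from \eqref{eqbaire} and Lemma \ref{lemrho} that $\sigma$ is continuous at $y$. Write $\beta_{s_0}(t)=\exp^c(\theta(t)\sigma(y))$, where $\theta$ increases continuously from $0$ to $1$, and set
$$\xi_s(t)=\exp^c\big(\theta(t)\,\sigma(\alpha(s))\big).$$
This is a center path from $\alpha(s)$ to $f(\alpha(s))$, and it converges uniformly to $\beta_{s_0}$ as $s\to s_0$.

Suppose that $\beta_{s_0}$ had width less than $\epsilon$. Then for $s$ near $s_0$ the shadow $\pi(\gamma,\xi_s)$ would have width less than $\epsilon$ too. It would have the same endpoints as $\xi_s$, because $\alpha(s)\in T(z)$ and, by Lemma \ref{lemT}(b), $f(\alpha(s))\in T(f(z))$. So $A$ would contain a neighborhood of $s_0$ in $[0,1]$, contrary to the definition of $s_0$.
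\end{proof}

\begin{prop}\label{propbound}
The function $\rho$ is bounded.
\end{prop}
\begin{proof}
Suppose not, and let $\epsilon$ be given by Lemma \ref{lemband}. For $R>0$ take $z$, $\gamma$ and $(\beta_s)$ as in that lemma. Let $t_*$ be a time with $d(\gamma(t_*),\beta_{s_0}(t_*))=\epsilon$. By continuity, $d(\gamma(t_*),\beta_s(t_*))$ takes every value in $[0,\epsilon]$ as $s$ varies.

The time $t_*$ may be close to an end of $\gamma$, so we first extend the band in both directions. On the line $\W^c(z)$ the map $f$ has no fixed point, so it moves all points in the same direction. Hence $f^{-1}\circ\gamma$, $\gamma$ and $f\circ\gamma$ parametrize three consecutive segments of this line, each of length at least $R/\kappa$. Since $\beta_s$ ends at the image of its starting point, the paths $f^{-1}\circ\beta_s$, $\beta_s$ and $f\circ\beta_s$ can also be concatenated. By Lemma \ref{lemT}(b), the second concatenation is a shadow of the first, of width at most $\kappa\epsilon\leq\epsilon_0$.

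Reparametrize all these paths by the arc-length of the first concatenation, measured from $\gamma(t_*)$. We obtain a unit speed center path
$$\gamma_R:[-R/\kappa,R/\kappa]\to M$$
which has, for every $a\in[0,\epsilon]$, a shadow of width at most $\epsilon_0$ whose distance to $\gamma_R$ at time $0$ is exactly $a$.

Along some sequence $R\to\infty$ the paths $\gamma_R$ converge to a unit speed center path $\gamma_\infty:\R\to M$. For each $a\in[0,\epsilon]$, Lemma \ref{lemshadow}(iv) gives a shadow of $\gamma_\infty$ of width at most $\epsilon_0$ whose distance to $\gamma_\infty$ at time $0$ is $a$. These are uncountably many distinct shadows, contradicting Proposition \ref{propcount}.
\end{proof}

\section{Construction of the flow}\label{secflow}

That a bound on $\rho$ makes $f$ a discretized Anosov flow is proved in \cite[Proposition 3.3]{Mar1}. For completeness we include a short version of that argument.

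\begin{proof}[Proof of Theorem \ref{thmmain}]
By Proposition \ref{propbound} and Lemma \ref{lemrho}, the map $\sigma:\Lambda\to E^c$ is bounded and continuous. Let us extend it to $M$.

Given $x\in M$, take a decreasing basis of neighborhoods $U_k$ of $x$ that are foliation boxes for $\W^c$. By Corollary \ref{corexc}, $U_k\cap\Lambda$ is obtained from $U_k$ by removing countably many plaques. As $\W^c$ has codimension at least $2$, the set $U_k\cap\Lambda$ is connected and dense in $U_k$. So the closures of the sets $\sigma(U_k\cap\Lambda)$ form a decreasing sequence of non-empty compact connected sets. Their intersection is a non-empty connected subset of the discrete set $\Gamma_x$, hence a single vector. Thus $\sigma$ has a limit at every point of $M$. It extends to a continuous section $\sigma:M\to E^c$ with $\exp^c(\sigma(x))=f(x)$ for all $x$.

This section has no zeros. Indeed, if $\sigma(x)=0$ then $f(x)=x$, and $\rho\leq\|\sigma\|\leq\epsilon_0$ near $x$. By Lemma \ref{lemfix}, a whole neighborhood of $x$ would lie in the arc $\W^c_r(x)$, which is absurd.

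So $\sigma/\|\sigma\|$ is a continuous unit vector field tangent to $\W^c$. Moving along the leaves with this velocity defines the continuous flow $X_t(x)=\exp^c\big(t\,\sigma(x)/\|\sigma(x)\|\big)$, whose orbits are the leaves of $\W^c$. The function $\tau=\|\sigma\|$ is continuous, and $f(x)=X_{\tau(x)}(x)$ for all $x\in M$.
\end{proof}

\end{document}
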